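\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EP}{\widetilde{E}\mathcal{P}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\oT}{\overline{\Theta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\colim}{colim}
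\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Symmetric products and coverings of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group. We express the fixed points of the $n$-th symmetric product of the $G$-sphere spectrum as a homotopy colimit of non-equivariant spectra, indexed by chains of subgroups of total index at most $n$. This extends Hausmann's rational computation for finite groups to integral coefficients and to groups of positive dimension. We deduce a wedge decomposition for finite $p$-groups, and we determine all $G$ for which the equivariant Whitehead conjecture holds at a given prime.
\end{abstract}
\maketitle

\section{Introduction}

For a based space $X$ write $Sp^n(X)=X^n/\Sigma_n$. Applied to the representation spheres of a compact Lie group $G$, these functors produce genuine $G$-spectra
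\[ \bS_G=Sp^1_G\to Sp^2_G\to\dots\to Sp^\infty_G. \]
For the trivial group, where we omit the subscript, the colimit is $H\Z$ and all the maps are rational equivalences. Their effect on torsion is the subject of the Whitehead conjecture, proved by Kuhn \cite{Kuh82} and Kuhn--Priddy \cite{KP85}.

Less is known for other groups. Schwede \cite{Sch17} computed $\pi_0^G(Sp^n_G)$ for every $G$. To describe the higher groups, let $L(G)_n$ be the simplicial set of chains $\sigma=(H_0\le\dots\le H_k)$ of closed subgroups for which $[H_k:H_0]$ is finite and at most $n$. Hausmann \cite{Hau18} proved that for finite $G$
\begin{equation}\label{eq:haus} \pi_*^G(Sp^n_G)\otimes\Q\cong H_*(L(G)_n/G;\Q). \end{equation}

We show that the same complex controls the integral homotopy type of the fixed points, and that $G$ need not be finite. Put $Sp^x=Sp^{\lfloor x\rfloor}$ for real $x\geq 0$, with $Sp^0=*$. For a chain $\sigma$ put $N_\sigma=\bigcap_iN_G(H_i)$ and $W_\sigma=N_\sigma/H_0$. Let $BW^{\ad}$ denote the Thom space of the adjoint representation of $W$, which is $BW_+$ if $W$ is finite.

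\begin{Theorem}\label{thm:main}
For every compact Lie group $G$ and $1\le n\le\infty$ there is an equivalence
\[ (Sp^n_G)^G\simeq\Big|\,[k]\longmapsto\bigvee_{[\sigma]\in (L(G)_n)_k/G}Sp^{n/[H_k:H_0]}\wedge BW_\sigma^{\ad}\,\Big|, \]
compatible with the inclusions as $n$ grows.
\end{Theorem}

On symmetric products, the face $d_0$ repeats every point $[H_1:H_0]$ times and the other faces are the standard inclusions. On Thom spaces the faces are induced by the inclusions $N_\sigma\le N_{d_i\sigma}$. Section \ref{sec:cov} gives the precise diagram. For $n=1$ the theorem is the tom Dieck splitting \cite{tD75}.

We draw three consequences. For the first, let $\cH_j$ be the coefficient system $\sigma\mapsto\widetilde H_j(BW_\sigma^{\ad};\Q)$ on $L(G)_n/G$.

\begin{Theorem}\label{thm:rat}
For every compact Lie group $G$ and $1\le n\le\infty$,
\[ \pi_m^G(Sp^n_G)\otimes\Q\cong\bigoplus_{i+j=m}H_i(L(G)_n/G;\cH_j). \]
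The inclusion of the summand with $i=0$ is compatible with the inclusions as $n$ grows.
\end{Theorem}

For finite $G$ this is \eqref{eq:haus}. For finite $p$-groups the colimit can be evaluated integrally. Let $\cU_j(H)$ be the nerve of the poset of subgroups $K\gneq H$ of $G$ with $[K:H]\le p^j$. It is acted on by $W_GH=N_G(H)/H$. We write $(-)^\diamond$ for the unreduced suspension, with $\emptyset^\diamond=S^0$.

\begin{Theorem}\label{thm:split}
For every finite $p$-group $G$ and $1\le n<\infty$ there is an equivalence
\[ (Sp^n_G)^G\simeq Sp^n\vee\bigvee_{(H)}\ \bigvee_{j\ge0}\big(Sp^{n/p^j}/Sp^{n/p^{j+1}}\big)\wedge\big(\cU_j(H)^\diamond\big)_{hW_GH}, \]
where $(H)$ runs over the conjugacy classes of proper subgroups.
\end{Theorem}

Finally, say that $G$ \emph{satisfies the Whitehead conjecture at $p$} if, for all $k\ge0$, every class in $\pi_*^G(Sp^{p^k}_G)_{(p)}$ that dies in $Sp^\infty_G$ already dies in $Sp_G^{p^{k+1}}$. The theorem of Kuhn and Priddy says that the trivial group does so at every prime.

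\begin{Theorem}\label{thm:wh}
A compact Lie group $G$ satisfies the Whitehead conjecture at $p$ if and only if it is finite and there is a chain $G_0\le\dots\le G_r=G$ in which $G_0$ is a $p$-group and every index $[G_{i+1}:G_i]$ is less than $p$.
\end{Theorem}

In particular the conjecture holds for all finite $p$-groups, and for $p=2$ it holds for no other group. For an arbitrary finite group we find the best factor that can take the place of $p$ (Theorem \ref{thm:sharp}).

\begin{Remark}
Besides \cite{Sch17} and \cite{Hau18}, the closest earlier work is that of Sankar \cite{San19}. For finite $G$ he filters the geometric fixed points of $Sp^n_G$ and expresses the layers through non-equivariant symmetric products. He also suggests that the Whitehead conjecture may have an equivariant analogue. Lemmas \ref{lem:naive} and \ref{lem:geom} extend lemmas from his paper to compact Lie groups. The little intervals in Section \ref{sec:intervals} are taken from Hausmann's fattened lattice, and the homotopy in Lemma \ref{lem:null} is modelled on Quillen's contractions of subgroup posets \cite{Qui78}.
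\end{Remark}

\begin{Remark}
Hausmann also identifies the rational global homotopy type of $Sp^n$ on finite groups. We show that for finite groups our equivalence respects transfers and restrictions along all homomorphisms (Proposition \ref{prop:nat}), but we do not give an integral model for the global homotopy type.
\end{Remark}

The paper is \textbf{organized} as follows. Section \ref{sec:fix} treats geometric fixed points and states a stronger form of Theorem \ref{thm:main}, which is proved in Section \ref{sec:proof}. Theorems \ref{thm:rat} and \ref{thm:split} are deduced in Section \ref{sec:comp} and illustrated in Section \ref{sec:ex}. Section \ref{sec:wh} is about the Whitehead conjecture.

\section{Fixed points and coverings}\label{sec:fix}

\subsection{Conventions}
Subgroups are closed, and $H^\circ$ is the identity component of $H$. Topological categories are regarded as $\infty$-categories, and colimits and coends are homotopical. Points of symmetric products are written as formal sums, and $\Delta_d$ is multiplication by $d$. The case $n=\infty$ of Theorem \ref{thm:main} follows by passing to the colimit, so $n$ is finite in Sections \ref{sec:fix} and \ref{sec:proof}.

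We use orthogonal $G$-spectra, for which see \cite[Chapter 3]{Sch18}. The derived fixed points $E^G$ preserve colimits and receive a natural map from the levelwise fixed points. The geometric fixed points $\Phi^KE\simeq(\EP\wedge E)^K$ jointly detect equivalences. Here $\mathcal P$ is the family of proper subgroups of $K$, and $\EP$ is the colimit of the spheres $S^V$ with $V^K=0$. The $k$-th space of $\Phi^KE$ can be taken to be $\colim_{V^K=0}E(V\oplus\R^k)^K$.

We also need the Wirthm\"uller isomorphism \cite[Section 3.2]{Sch18}. Let $L$ be the tangent representation of $G/K$ at $eK$ and let $E$ be a $K$-spectrum. Restriction to $K$, followed by the collapse onto a tubular neighbourhood of $K\subset G$, is an equivalence
\begin{equation}\label{eq:wirth} (G_+\wedge_KE)^G\xrightarrow{\ \simeq\ }(S^L\wedge E)^K. \end{equation}

\subsection{Geometric fixed points}
Let $K$ be a compact Lie group and $Y$ a cofibrant based $K$-space. Let $R_K(Y)$ be the spectrum with $k$-th space $Sp^n(Y\wedge S^k)^K$. If $M$ is a finite $K$-orbit, then $x\mapsto\sum_{m\in M}m\wedge x$ is an isomorphism
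\begin{equation}\label{eq:orbit} Sp^{n/|M|}\cong R_K(M_+), \end{equation}
under which a map of orbits of degree $d$ induces $\Delta_d$. If $M$ is an infinite orbit, then $R_K(M_+)=*$.

\begin{Lemma}\label{lem:naive}
The functor $R_K$ preserves equivalences and colimits.
\end{Lemma}
\begin{proof}
A finite $K$-invariant set is fixed pointwise by $K^\circ$. Hence $R_K(Y)=R_{K/K^\circ}(Y^{K^\circ})$, and we may assume that $K$ is finite. The functor $Sp^n(-)^K$ preserves homotopies, filtered unions and geometric realizations. Inclusions of based simplicial $K$-sets split in each degree. It therefore suffices to show that $\bigvee_iR_K(M_{i+})\to R_K(\bigvee_iM_{i+})$ is an equivalence for finitely many orbits $M_i$.

In level $k$ the target is the union of the products $\prod_iSp^{a_i}(S^k)$ with $\sum a_i|M_i|\le n$. The spaces $Sp^a(S^k)$ have compatible CW structures in which all cells other than the basepoint have dimension at least $k$. So the target arises from the source by attaching cells of dimension at least $2k$.
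\end{proof}

Let $Sp^n_K[Y]$ be the $K$-spectrum $V\mapsto Sp^n(Y\wedge S^V)$. For a $K$-representation $L$ there is a natural map
\[ \nu_Y\colon S^{L^K}\wedge R_K(Y)\to R_K(Y\wedge S^L)\to Sp^n_K[Y\wedge S^L]^K. \]

\begin{Lemma}\label{lem:geom}
The assembly map $Y\wedge Sp^n_K\to Sp^n_K[Y]$ is an equivalence of $K$-spectra, and $\nu_{\EP}$ is an equivalence.
\end{Lemma}
\begin{proof}
The model for geometric fixed points gives $\Phi^KSp^n_K[Y]\simeq R_K(Y\wedge\EP)$. On $\Phi^K$ the assembly map is thus
\[ Y^K\wedge R_K(\EP)\to R_K(Y^K\wedge\EP)\to R_K(Y\wedge\EP). \]
Both maps are equivalences by Lemma \ref{lem:naive}. The same applies to every subgroup of $K$, which proves the first claim.

It follows that the categorical and geometric fixed points of $Sp^n_K[\EP\wedge S^L]$ agree. This identifies $\nu_{\EP}$ with the map $S^{L^K}\wedge R_K(\EP)\to R_K(\EP\wedge S^L\wedge\EP)$, which is an equivalence for the same reason.
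\end{proof}

For a functor $F$ on the category of $K$-orbits, let $\partial_MF(M)$ be the cofibre of the map $\colim_{M\ne*}F(M)\to F(*)$. Let $\partial^f_MF(M)$ be the same construction formed with finite orbits only. Finite orbits map only to finite orbits, so the two agree if $F$ vanishes on infinite orbits. Since $\partial_MM_+\simeq\EP$, we obtain
\begin{equation}\label{eq:phi} \Phi^KSp^n_K\simeq R_K(\EP)\simeq\partial^f_M\,Sp^{n/|M|}. \end{equation}

\subsection{Coverings of orbits}\label{sec:cov}
Let $\cO$ be the topological category of $G$-orbits. The objects of the topological category $\cC$ are the $G$-maps of orbits $q\colon S\to T$ that are finite coverings. A morphism from $q$ to $q'\colon S'\to T'$ is a factorization of $q$ as
\[ S\xrightarrow{u}S'\xrightarrow{q'}T'\xrightarrow{v}T, \]
topologized as a point of $\cO(S,S')\times\cO(T',T)$. Then $u$ and $v$ are finite coverings, and $\deg q=\deg u\cdot\deg q'\cdot\deg v$. Let $\cC_b\subset\cC$ be the full subcategory of coverings of degree at most $b$. No morphism leaves $\cC_b$. So the colimit of a functor that vanishes outside $\cC_b$ can be computed over $\cC_b$.

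Let $\fw(T)$ be the space of $G$-invariant vector fields on $T$. This is the Lie algebra of the automorphism group of $T$. Pullback along $v$ is an injection $v^*\colon\fw(T)\to\fw(T')$. We define a functor from $\cC$ to spectra by
\[ D_n(q)=Sp^{n/\deg q}\wedge S^{\fw(T)},\qquad D_n(u,v)=\Delta_{\deg u}\wedge v^*, \]
where a standard inclusion of symmetric products is understood. The strongest form of our main result is the following.

\begin{Theorem}\label{thm:strong}
For based $G$-spaces $X$ there is an equivalence
\[ \alpha_X\colon\int^{(q\colon S\to T)\in\cC}\map_G(S,X)\wedge D_n(q)\xrightarrow{\ \simeq\ }(X\wedge Sp^n_G)^G, \]
natural in $X$ and $n$. In particular, $\colim_{\cC}D_n\simeq(Sp^n_G)^G$.
\end{Theorem}

To pass from coverings to chains, let $\cO^b_k$ be the topological groupoid of strings $T_0\to\dots\to T_k$ of finite coverings of orbits, of total degree at most $b$. These form a simplicial groupoid. A simplicial operator $\theta\colon[j]\to[k]$ gives a morphism in $\cC_b$ from $T_0\to T_k$ to $T_{\theta(0)}\to T_{\theta(j)}$.

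\begin{Lemma}\label{lem:chains}
For every functor $F$ from $\cC_b$ to spectra, the canonical map
\[ \Big|[k]\mapsto\colim_{\cO^b_k}F(T_0\to T_k)\Big|\to\colim_{\cC_b}F \]
is an equivalence.
\end{Lemma}
\begin{proof}
Both sides preserve colimits in $F$. So we may take $F=\Sigma^\infty_+\cC(q,-)$ for a projection $q\colon G/H\to G/K$ in $\cC_b$, and then the target is $\bS$.

The automorphism group of a string acts freely on the compact space $\cC(q,T_0\to T_k)$, because $u$ is surjective. As the string runs over isomorphism classes, the orbits correspond to the chains $H\le H_0\le\dots\le H_k\le K$, of which there are finitely many. The source is therefore $\Sigma^\infty_+$ of the nerve of the interval $[H,K]$, and this nerve is contractible.
\end{proof}

The isomorphism classes in $\cO^n_k$ are the conjugacy classes of $k$-simplices $\sigma$ of $L(G)_n$. The string belonging to $\sigma$ has automorphism group $W_\sigma$. Invariant vector fields on $T_k$ lift uniquely to the whole string, so $\fw(T_k)$ is the adjoint representation of $W_\sigma$. Hence Theorem \ref{thm:main} follows from Theorem \ref{thm:strong} and Lemma \ref{lem:chains}.

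\section{Proof of the equivalence}\label{sec:proof}

\subsection{Geometric idea}
Suppose that $G$ is finite and $H\le K$ has index $d$. A point $x\in Sp^{n/d}$ gives a $K$-fixed configuration of at most $n$ points, namely one copy of $x$ for each coset in $K/H$. Forgetting the cosets and transferring from $K$ to $G$ yields a point of $(Sp^n_G)^G$. The difficulty is to make these transfers coherent. We replace them by a zig-zag of strictly natural maps. The middle term consists of configurations over $S$ with at most $n$ points above each point of $T$. In positive dimension one leg of the zig-zag is a scanning map.

\subsection{Definition}
Fix a bi-invariant metric on $G$ and give every orbit the quotient metric. Finite $G$-coverings of orbits are then local isometries. Let $L_t$ be the tangent space at $t\in T$. For $\eps>0$ put $S^{L_t}_\eps=L_t/\{|\xi|\ge\eps\}$. The collapse maps $S^{L_t}\to S^{L_t}_\eps\to S^{L_t}_{\eps'}$ for $\eps'<\eps$ are equivariant homotopy equivalences.

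For $q\colon S\to T$ in $\cC$, let $Q_\eps(q)$ be the $G$-spectrum whose value at $V$ is the space of continuous sections
\[ T\ni t\longmapsto f(t)\in Sp^n\big(q^{-1}(t)_+\wedge S^{L_t}_\eps\wedge S^V\big). \]
A morphism $(u,v)\colon q\to q'$ sends $f$ to the following section. Its value at $t'$ is obtained from $f(vt')$ by identifying $L_{vt'}$ with $L_{t'}$ and applying the map
\[ q^{-1}(vt')_+\to q'^{-1}(t')_+,\qquad s\mapsto\begin{cases}u(s)&\text{if }q'u(s)=t',\\ *&\text{otherwise.}\end{cases} \]
This makes $Q_\eps$ a continuous functor on $\cC$. If $T=G/K$, with fibre $M$ and tangent space $L$ at $eK$, then $Q_\eps(q)$ is coinduced from $K$. So evaluation at $eK$ is an equivalence
\[ \ev\colon Q_\eps(q)^G\xrightarrow{\ \simeq\ }Sp^n_K[M_+\wedge S^L_\eps]^K. \]

We define two maps into $Q_\eps(q)$. The first is
\[ \delta\colon D_n(q)\to Q_\eps(q)^G,\qquad \delta(x\wedge\xi)(t)=\sum_{s\in q^{-1}(t)}s\wedge\xi(t)\wedge x. \]
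It is natural in $q$, because each point of $S'$ has $\deg u$ preimages in $S$.

The second map, $\omega\colon S_+\wedge Sp^n_G\to Q_\eps(q)$, is defined when $\eps$ is less than the injectivity radius of $T$. Let $s_0\in S$ and $t\in T$. If there is no geodesic of length less than $\eps$ from $t$ to $q(s_0)$, then $\omega(s_0\wedge x)(t)$ is the basepoint. Otherwise this geodesic is unique, say with initial vector $\xi\in L_t$. Its lift ending in $s_0$ starts at some $s\in q^{-1}(t)$, and we put
\[ \omega(s_0\wedge x)(t)=s\wedge\xi\wedge x. \]

To check naturality, note that the injectivity radius of $T'$ is at least that of $T$. By uniqueness of path lifting, there is a geodesic of length less than $\eps$ from $t'$ to $q'u(s_0)$ exactly when there is one from $vt'$ to $q(s_0)$ whose lift $\gamma$ ending in $s_0$ starts over $t'$. In that case $u\gamma$ is the lift that defines $\omega(u(s_0)\wedge x)(t')$. So $\omega$ is natural.

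The composite $\ev\circ\,\omega$ is the Wirthm\"uller map \eqref{eq:wirth} for $M_+\wedge Sp^n_K$, followed by assembly. By Lemma \ref{lem:geom}, $\omega$ is therefore an equivalence on $G$-fixed points.

It remains to remove $\eps$. Let $I_\eps(q)$ be $S_+\wedge Sp^n_G$ if $\eps$ is less than the injectivity radius of $T$, and a point otherwise. This is a functor of $q$. Let $I$ and $Q$ be the mapping telescopes of the $I_\eps$ and the $Q_\eps$ for $\eps=1,\frac12,\frac13,\dots$. Both $\delta$ and $\omega$ commute with the maps in these telescopes. We obtain a zig-zag of natural transformations on $\cC$,
\begin{equation}\label{eq:zigzag} D_n(q)\xrightarrow{\ \delta\ }Q(q)^G\xleftarrow[\simeq]{\ \omega\ }I(q)^G\xrightarrow[\simeq]{}(S_+\wedge Sp^n_G)^G, \end{equation}
which is compatible with $n$. Call its composite $\alpha$. Together with the evaluation maps $\map_G(S,X)\wedge S_+\to X$, it defines $\alpha_X$.

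\subsection{Equivalence at a single isotropy type}
Both sides of $\alpha_X$ preserve colimits in $X$, so it suffices to treat $X=G/K_+$. There is a cofibre sequence
\[ G_+\wedge_KE\mathcal P_+\to G/K_+\to G_+\wedge_K\EP, \]
whose first term is built from orbits $G/H$ with $H\lneq K$. Closed subgroups satisfy the descending chain condition. By induction it thus suffices to treat
\[ X=G_+\wedge_K\EP\simeq\partial_M(G\times_KM)_+. \]
For a finite $K$-orbit $M$ let $r_M\colon G\times_KM\to G/K$ be the projection.

\begin{Lemma}\label{lem:weight}
For this $X$ and every $q\colon S\to T$ in $\cC$, the assignment $(u,v)\mapsto u$ induces an equivalence
\[ \partial^f_M\,\cC(q,r_M)_+\to\partial_M\,\cO(S,G\times_KM)_+\simeq\map_G(S,X). \]
\end{Lemma}
\begin{proof}
Suppose that $S\cong G/K$. Then every map $S\to G/K$ is an isomorphism, and $S$ does not map to $G\times_KM$ for $M\neq*$. So both sides are $\cO(S,G/K)_+$.

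Suppose now that $S\not\cong G/K$. Then the target is contractible. The map $\cC(q,r_M)\to\cC(q,r_*)$ is a finite covering, and its fibre over $(u,v)$ is the set of $K$-maps $u^{-1}(eK)\to M$. Here $u^{-1}(eK)$ is a finite orbit other than a point, and the colimit of a corepresentable functor is contractible. Hence $\colim_{M\ne*}\cC(q,r_M)\to\cC(q,r_*)$ is an equivalence, and the source is contractible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
By Lemma \ref{lem:weight} and the Yoneda lemma, $\alpha_X$ is the map
\[ \partial^f_MD_n(r_M)\to\partial_M\big((G\times_KM)_+\wedge Sp^n_G\big)^G \]
induced by $\alpha$. The Wirthm\"uller map and assembly are natural in all $K$-orbits $M$. They identify the target with
\[ \partial_MSp^n_K[M_+\wedge S^L]^K\simeq Sp^n_K[\EP\wedge S^L]^K. \]
For finite $M$ this identification is $\ev\circ\,\omega$, so it turns $\alpha$ into $\ev\circ\,\delta$.

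By \eqref{eq:orbit} we have $D_n(r_M)=S^{L^K}\wedge R_K(M_+)$, and $\ev\circ\,\delta$ is $\nu_{M_+}$ by inspection. Now \eqref{eq:phi} identifies $\alpha_X$ with $\nu_{\EP}$, which is an equivalence by Lemma \ref{lem:geom}.
\end{proof}

\subsection{Naturality in the group}
Let $G$ be finite. Define $\widehat\cC$ like $\cC$, but allow all maps $q\colon S\to T$ of finite $G$-sets. The definitions of $Q(q)$ and $\omega$ still make sense, with no need for $\eps$. The map $\omega$ is still an equivalence on fixed points, as one sees one orbit of $T$ at a time. Let $\widehat D_n(q)$ be the levelwise fixed points of $Q(q)$. This extends $D_n$, and \eqref{eq:zigzag} extends as well.

\begin{Prop}\label{prop:nat}
The resulting map $\colim_{\widehat\cC}\widehat D_n\to(Sp^n_G)^G$ is an equivalence. Restriction of finite $G$-sets along any homomorphism corresponds to restriction on the target, and induction corresponds to transfer.
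\end{Prop}
\begin{proof}
Let $\cC'\subset\widehat\cC$ consist of the maps whose source is an orbit. Passing to the image is left adjoint to the inclusion $\cC\subset\cC'$, so this inclusion is cofinal.

For $q\colon S\to T$ in $\widehat\cC$, the components of $\cC'/q$ have terminal objects $S_i\to T$, one for each orbit $S_i\subset S$. The map $\bigvee_i\widehat D_n(S_i\to T)\to\widehat D_n(q)$ is an equivalence by Lemma \ref{lem:naive}. So $\widehat D_n$ is left Kan extended from $\cC'$, and the first claim follows from Theorem \ref{thm:strong}.

The constructions $Q$ and $\omega$ commute strictly with restriction of actions. For a map $q$ of $H$-sets, $Q(G\times_Hq)$ is coinduced from $Q(q)$, so $\widehat D_n(G\times_Hq)=\widehat D_n(q)$. The map $\omega$ for $G\times_Hq$ is adjoint to the Wirthm\"uller collapse followed by the map $\omega$ for $q$. The last claim follows, since the transfer is the inverse of \eqref{eq:wirth} followed by the action map.
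\end{proof}

\section{Computations}\label{sec:comp}

\subsection{Rational homotopy groups}
\begin{proof}[Proof of Theorem \ref{thm:rat}]
Model $H\Q$ by the rational linearizations of spheres. For $m\ge1$ the inclusion $Sp^m\to H\Q$ is a rational equivalence. For $q\colon G/H\to T$ we rescale it by $1/|\pi_0H|$. Since $\deg u=|\pi_0H'|/|\pi_0H|$ for a finite covering $u\colon G/H\to G/H'$, this gives a natural rational equivalence $D_n(q)\to H\Q\wedge S^{\fw(T)}$ on $\cC_n$.

So $\pi_*^G(Sp^n_G)\otimes\Q$ is the reduced rational homology of the realization of the simplicial space $B_k=\colim_{\cO_k^n}S^{\fw(T_k)}$. The skeletal spectral sequence has $E^2_{i,j}=H_i(L(G)_n/G;\cH_j)$ and is natural in $n$. We have to show that it collapses. For finite $G$ it is concentrated on one line.

In general, all groups in a chain have the same identity component $C$, so $B_\bullet$ is a wedge over the conjugacy classes of such $C$. Taking $C$-fixed points of orbits replaces $G$ by $W_GC$ and $C$ by the trivial group. It is therefore enough to treat the summand given by chains of finite subgroups.

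There $(T_0)_{hG}=BH_0$ is rationally acyclic, so we may replace $S^{\fw(T_k)}$ by $(T_{0+}\wedge S^{\fw(T_k)})_{hG}$. As $W_\sigma$ acts freely on $T_0$, the colimit over $\cO^n_k$ is now given by strict orbits. Thus $B_k$ becomes
\[ \bigvee_{[\sigma]}(E_\sigma^+)_{hG},\qquad E_\sigma=G\times_{N_\sigma}\fn_\sigma, \]
where $\fn_\sigma\subset\mathfrak g$ is the Lie algebra of $N_\sigma$ and $(-)^+$ is the one-point compactification. The simplicial maps are induced by the inclusions of the groups $N_\sigma$.

By the equivariant de Rham theorem, the real cochains of this simplicial space are computed by the compactly supported Cartan complexes of the $E_\sigma$. Restriction to the fibre $\fn_\sigma$ is a natural quasi-isomorphism from these to the Cartan complexes of rapidly decreasing forms,
\[ A_\sigma=\big(\mathrm{Sym}(\fn_\sigma^*)\otimes\Omega_{\mathrm{rd}}(\fn_\sigma)\big)^{N_\sigma}. \]

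We now use the Mathai--Quillen form $U_V$ of an orthogonal representation $V$; see \cite{MQ86} and \cite[Sections 1.6 and 7.7]{BGV92}. It is a closed, rapidly decreasing equivariant form, twisted by the orientation character, that represents the Thom class. It is natural in the group, and $U_{V\oplus V'}=U_V\cdot U_{V'}$ up to a non-zero constant.

Give each $\fn_\sigma$ the inner product restricted from an invariant one on $\mathfrak g$. Let $A'_\sigma\subset A_\sigma$ consist of the products of $U_{\fn_\sigma}$ with those polynomials in $\mathrm{Sym}(\fn_\sigma^*)$ that transform by the orientation character. This subcomplex has zero differential, and its inclusion is a quasi-isomorphism by the Thom isomorphism. If $\tau$ is a face of $\sigma$, then $U_{\fn_\tau}$ restricts to $U_{\fn_\sigma}$ times a polynomial, namely the value at the origin of the form of the orthogonal complement. So the $A'_\sigma$ form a cosimplicial subobject with zero differential. Hence the spectral sequence collapses over $\R$, and therefore over $\Q$.
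\end{proof}

\subsection{Separating the two factors}\label{sec:intervals}
For the rest of this section $G$ is finite. We trade the maps $\Delta_d$ for standard inclusions, at the cost of self-maps of degree $d$.

Let $\Theta$ be the functor on $\cO$ with constant value $\Sigma\map(S^1,\bS)\simeq\bS$, where $u$ acts by precomposition with $z\mapsto z^{\deg u}$. Given spectrum-valued functors $A$ on the poset of positive reals and $\Psi$ on $\cO$, put
\[ F_n(A,\Psi)=\colim_{(q\colon S\to T)\in\cC}A(n/\deg q)\wedge\Psi(S). \]
We need two choices of $A$. One is $Sp\colon x\mapsto Sp^x$, with the standard inclusions. The other is $\bS$ for $x\ge1$ and trivial for $x<1$. It gives
\[ \Lambda_n(\Psi)=\colim_{\cC_n}\Psi(S). \]

\begin{Lemma}\label{lem:int}
There is an equivalence $(Sp^n_G)^G\simeq F_n(Sp,\Theta)$, compatible with $n$.
\end{Lemma}
\begin{proof}
Let $J$ be the contractible monoid of increasing affine embeddings $[0,1]\to[0,1]$. For $a\in J$ and a loop $\gamma$, let $a_*\gamma$ be $\gamma\circ a^{-1}$ on the image of $a$ and constant elsewhere. A formal sum $\sum a_i\in J^d/\Sigma_d$ defines a map
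\[ \Omega Sp^m\to\Omega Sp^{dm},\qquad\gamma\mapsto\textstyle\sum_i(a_i)_*\gamma. \]

Let $\cC^J$ be the topological category with the objects of $\cC$ and with morphisms $(u,v,a)$, where $a\in J^{\deg u}/\Sigma_{\deg u}$. The third entries are composed by the distributive law. The maps above make $q\mapsto\Omega Sp^{n/\deg q}$ a functor on $\cC^J$.

The projection $\cC^J\to\cC$ is an equivalence of $\infty$-categories, so any two sections of it are equivalent. One section takes $\deg u$ copies of the identity, and it pulls our functor back to $\Omega D_n$. Another takes the subdivision of $[0,1]$ into $\deg u$ equal parts. It pulls our functor back to $q\mapsto\map(S^1,Sp^{n/\deg q})$, where $(u,v)$ acts by the inclusion and by $z\mapsto z^{\deg u}$. Hence $D_n(q)\simeq Sp^{n/\deg q}\wedge\Theta(S)$, naturally in $q$ and $n$.
\end{proof}

Let $\oT$ be the quotient of $\Theta$ by the subfunctor concentrated at $G/G$. That subfunctor contributes only the value $Sp^n$ at the identity of $G/G$. By \eqref{eq:zigzag}, this value maps to $(Sp^n_G)^G$ by inflation, which is split by restriction to the trivial group. So, compatibly with $n$,
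\begin{equation}\label{eq:reduced} (Sp^n_G)^G\simeq Sp^n\vee F_n(Sp,\oT). \end{equation}
The homotopy groups of the second summand are
\[ \opi_*^G(Sp^n_G)=\ker\big(\res\colon\pi_*^G(Sp^n_G)\to\pi_*(Sp^n)\big). \]

\subsection{The splitting for $p$-groups}
\begin{Lemma}\label{lem:null}
If $G$ is a $p$-group and $\Psi(G/G)\simeq*$, then the map $F_n(A,\Psi)\to F_{pn}(A,\Psi)$ is null-homotopic for every $A$ and every $n>0$.
\end{Lemma}
\begin{proof}
Choose normal subgroups $1=Z_0<\dots<Z_r=G$ of $G$ with $[Z_{i+1}:Z_i]=p$. For $j\in\{i,i+1\}$ define an endofunctor of $\cC$ by
\[ \phi_{i,j}(S\to T)=(S/Z_i\to T/Z_j). \]
We have $\deg\phi_{i,j}(q)\le p\cdot\deg q$. Together with the projections $S\to S/Z_i$, this gives natural maps
\[ A(n/\deg q)\wedge\Psi(S)\to A\big(pn/\deg\phi_{i,j}(q)\big)\wedge\Psi(S/Z_i). \]
They induce maps $f_{i,j}\colon F_n(A,\Psi)\to F_{pn}(A,\Psi)$.

The projections $T/Z_i\to T/Z_{i+1}$ and $S/Z_i\to S/Z_{i+1}$ define natural transformations $\phi_{i,i}\leftarrow\phi_{i,i+1}\to\phi_{i+1,i+1}$. These are compatible with the displayed maps, so $f_{i,i}\simeq f_{i,i+1}\simeq f_{i+1,i+1}$. The map in the statement is $f_{0,0}$, while $f_{r,r}$ factors through $A(pn)\wedge\Psi(G/G)\simeq*$.
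\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
All degrees are powers of $p$, so the Yoneda lemma gives
\[ F_n(Sp,\oT)\simeq\int^{j\in\mathbb N}Sp^{n/p^j}\wedge\Lambda_{p^j}(\oT). \]
By Lemma \ref{lem:null}, all maps in the sequence $\Lambda_1(\oT)\to\Lambda_p(\oT)\to\cdots$ are null. Since $\mathbb N$ is a free category, this sequence is a wedge of sequences each concentrated at a single index. Hence
\[ F_n(Sp,\oT)\simeq\bigvee_{j\ge0}\big(Sp^{n/p^j}/Sp^{n/p^{j+1}}\big)\wedge\Lambda_{p^j}(\oT). \]

Next fix $j$ and put $\Gamma(\Psi)=\Lambda_{p^j}(\Psi)/\Lambda_{p^{j-1}}(\Psi)$. This is the colimit over $\cC_{p^j}$ of the functor that is $\Psi(S)$ on coverings of degree exactly $p^j$ and trivial elsewhere. Morphisms between coverings of equal degree are invertible. So $\Gamma$ factors through the restriction of $\Psi$ to the groupoid of isomorphisms in $\cO$.

Filter $\oT$ by the subfunctors supported on orbits of bounded cardinality. This filtration splits over the groupoid of isomorphisms, so $\Gamma$ annihilates its connecting maps. By Lemma \ref{lem:null}, the natural map $\Lambda_{p^j}(\Psi)\to\Gamma(\Psi)$ is a split monomorphism whenever $\Psi(G/G)\simeq*$. Hence $\Lambda_{p^j}$ annihilates the connecting maps as well, and
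\[ \Lambda_{p^j}(\oT)\simeq\bigvee_{(H)\ne(G)}\Lambda_{p^j}(\Theta_H). \]
Here $\Theta_H$ is concentrated on orbits isomorphic to $G/H$, where it is $\bS$ with trivial action.

Finally we apply Lemma \ref{lem:chains} to $\Lambda_{p^j}(\Theta_H)$. Only strings with $T_0\cong G/H$ contribute. They form the action groupoid of $W_GH$ on the chains that start at $H$ and have total index at most $p^j$. These chains are the simplices of the cone on $\cU_j(H)$ that do not lie in its base. So $\Lambda_{p^j}(\Theta_H)\simeq\Sigma^\infty(\cU_j(H)^\diamond)_{hW_GH}$, and the theorem follows from \eqref{eq:reduced}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{Example}[Cyclic $p$-groups]
Let $G=C_{p^r}$ and $H\neq G$. Then $\cU_j(H)$ is empty for $j=0$ and a simplex otherwise. Hence
\[ (Sp^n_G)^G\simeq Sp^n\vee\bigvee_{i=1}^r(Sp^n/Sp^{n/p})\wedge(BC_{p^i})_+. \]
For $n\ge p$, all summands but the first are invisible to \eqref{eq:haus}.
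\end{Example}

\begin{Example}[The group $C_p\times C_p$]
For proper $H$, the only non-empty $\cU_j(H)$ that is not contractible is $\cU_1(1)$. It consists of $p+1$ fixed points. So $(Sp^n_G)^G$ is equivalent to
\[ Sp^n\vee(Sp^n/Sp^{n/p})\wedge\Big(BG_+\vee\bigvee_{p+1}(BC_p)_+\Big)\vee\bigvee_p\Sigma(Sp^{n/p}/Sp^{n/p^2})\wedge BG_+. \]
For $p\le n<p^2$ the last $p$ summands account for the rational Steinberg module found in \cite{Hau18}.
\end{Example}

\begin{Example}[Tori]
Let $G$ be a torus and $n=\infty$. The summand of $\sigma$ in Theorem \ref{thm:main} then depends only on $H_0$. So $(Sp^\infty_G)^G$ is the colimit of $H\mapsto H\Z\wedge B(G/H)^{\ad}$ over the poset of subgroups, ordered by inclusions of finite index. The subgroups with identity component $C$ form a filtered component of this poset.

An inclusion of index $d$ induces a rational equivalence that is divisible by $d$ on homotopy groups. If $C\ne G$, every $H$ has overgroups of every finite index, so the colimit is rational. Therefore
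\[ (Sp^\infty_G)^G\simeq H\Z\vee\bigvee_{C\lneq G\text{ connected}}H\Q\wedge\Sigma^{\dim G/C}B(G/C)_+. \]
For the circle the homotopy groups are $\Z$ in degree $0$, $\Q$ in every positive odd degree, and zero otherwise. The group in degree $1$ was found by Schwede \cite[Section 5.3]{Sch18}.
\end{Example}

\section{The equivariant Whitehead conjecture}\label{sec:wh}

Let $G$ be finite. By Schwede's theorem \cite{Sch17}, $\pi_0^G(Sp^c_G)$ is the quotient of the Burnside ring $A(G)$ by the subgroup generated by the elements
\begin{equation}\label{eq:rel} [G/H]-[K:H]\cdot[G/K]\qquad\text{with }H\le K\le G\text{ and }[K:H]\le c. \end{equation}
This can also be read off from Theorem \ref{thm:main}. It turns out that these relations determine how quickly classes die in all degrees.

\begin{Theorem}\label{thm:sharp}
For a finite group $G$, a prime $p$ and an integer $c\ge1$ the following are equivalent:
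\begin{enumerate}[(i)]
\item The map $\opi_*^G(Sp^n_G)_{(p)}\to\opi_*^G(Sp^{cn}_G)_{(p)}$ is zero for all $n\geq 1$.
\item $\opi_0^G(Sp^c_G)_{(p)}=0$.
\item There is a chain of subgroups from $1$ to $G$ that passes through a Sylow $p$-subgroup and whose successive indices are at most $c$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Item (i) for $n=1$ implies (ii), since $A(G)\to\pi_0^G(Sp^c_G)$ is onto.

Assume (ii), and let $P$ be a Sylow $p$-subgroup. Every homomorphism from $A(G)$ to a $\Z_{(p)}$-module that kills \eqref{eq:rel} then kills all the elements $[G/H]-[G:H]\cdot[G/G]$. We apply this twice.

First suppose that $c<p$. Send $[G/H]$ to $[G:H]\in\Q$ if $p\nmid|H|$, and to $0$ otherwise. This homomorphism kills \eqref{eq:rel}. So it kills $[G/1]-|G|\cdot[G/G]$, which forces $p\nmid|G|$. Thus $c\ge p$ or $P=1$. In both cases $P$ is reached from $1$ in steps of index at most $c$.

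Second, let $K'\le G$ be a subgroup that is not a $p$-group. Suppose that it has no proper subgroup of index at most $c$ and prime to $p$. Then $|Y^{K'}|\equiv|Y|$ modulo $p$ for every $K'$-set $Y$ with at most $c$ elements. Apply this to the fibres of $G/H\to G/K$ over the $K'$-fixed points. It follows that counting $K'$-fixed points modulo $p$ kills \eqref{eq:rel}. But on $[G/P]-[G:P]\cdot[G/G]$ this count is $-[G:P]\not\equiv0$, a contradiction. Hence we can descend from $G$, in steps of index at most $c$ and prime to $p$, until we reach a $p$-group. That group is a Sylow subgroup, which proves (iii).

Now assume (iii). Then $[G/P]=[G:P]\cdot1$ in $\pi_0^G(Sp^c_G)$. The inclusion $i\colon Sp^n_G\to Sp^{cn}_G$ factors through the multiplication $Sp^c_G\wedge Sp^n_G\to Sp^{cn}_G$. For $x\in\opi^G_*(Sp^n_G)$ we therefore have
\[ [G:P]\cdot i_*x=[G/P]\cdot i_*x=\tr_P^G\big(i_*\res^G_Px\big). \]
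If $P=1$, then $\res^G_Px=0$. Otherwise $c\ge p$, and $i_*\res^G_Px=0$ by \eqref{eq:reduced} and Lemma \ref{lem:null}. Since $[G:P]$ is prime to $p$, this proves (i).
\end{proof}

For example, the least such $c$ is $3$ for $\Sigma_3$ at $p=3$, it is $4$ for $A_4$ at $p=3$, and it is $6$ for $A_5$ at $p=5$. Taking $c=|G|$ at all primes recovers the vanishing of $\opi_*^G(Sp^\infty_G)$, which is due to dos Santos \cite{dS03}.

\begin{proof}[Proof of Theorem \ref{thm:wh}]
Let $G$ be finite. The splitting \eqref{eq:reduced} is compatible with $n$, and the required property holds on the first summand by \cite{Kuh82,KP85}. The second summand vanishes for $n=\infty$. So the conjecture holds for $G$ if and only if all the maps
\[ \opi_*^G(Sp^{p^k}_G)_{(p)}\to\opi_*^G(Sp^{p^{k+1}}_G)_{(p)} \]
are zero. For $c=p$, this condition follows from item (i) of Theorem \ref{thm:sharp}, and its case $k=0$ implies item (ii). It is therefore equivalent to item (iii), which for $c=p$ is the condition in the theorem.

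Now let $G$ have positive dimension. It suffices to find a class in $\pi_*^G(\bS_G)\otimes\Q$ that dies in $Sp^\infty_G$ but not in $Sp^p_G$. All homology and cohomology below is rational. Let $\bT$ be a maximal torus, with Lie algebra $\mathfrak t$, and let $W=N_G(\bT)/\bT$.

We first show that $\widetilde H_*(B\bT^{\ad})\to\widetilde H_*(BG^{\ad})$ is non-zero. The group $\widetilde H^*(BG^{\ad})$ consists of the $W$-invariants of $\widetilde H^*_{\bT}(S^{\mathfrak g})$. The image of $\widetilde H^*_{\bT}(S^{\mathfrak g})$ in $\widetilde H^*_{\bT}(S^{\mathfrak t})=\det\otimes H^*(B\bT)$ consists of the multiples of $e$, the product of the positive roots. The polynomial ring $H^*(B\bT)$ contains every irreducible representation of the image of $W$ in $GL(\mathfrak t)$. So $\det\otimes H^*(B\bT)$ contains an invariant $w\ne0$. Then $e^2w$ is a non-zero invariant in the image, and by averaging it comes from $\widetilde H^*(BG^{\ad})$.

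Choose $y\in\widetilde H_*(B\bT^{\ad})$ with non-zero image $x\in\widetilde H_*(BG^{\ad})=\cH_*(1)$. Choose also a subgroup $C\le\bT$ of prime order $\ell>p$. Since $\bT\le N_G(C)$, the class $y$ defines a $1$-chain on the edge $1\le C$ of $L(G)_\ell/G$. Its boundary has the form $y_C-x$ with $y_C\in\cH_*(C)$. This $0$-chain is an element of $\pi_*^G(\bS_G)\otimes\Q$, and it dies in $Sp^\ell_G$.

In $L(G)_p$, the chains of finite subgroups of order prime to $\ell$ form a union of components that contains $1$ but not $C$. For these chains $\cH_*(\sigma)=\widetilde H_*(BN_\sigma^{\ad})$. So the inclusions $N_\sigma\le G$ on these components, and zero on the others, define a homomorphism
\[ H_0(L(G)_p/G;\cH_*)\to\widetilde H_*(BG^{\ad}). \]
It sends $y_C-x$ to $-x\ne0$. By Theorem \ref{thm:rat}, our class survives in $Sp^p_G$.
\end{proof}

\end{document}
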